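\documentclass[11pt,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{A short proof of non cancellation for contractible affine threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Dubouloz,
Moser-Jauslin and Poloni which classifies the smooth contractible
threefolds $x^{n}y+z^{2}+t^{3}+xp(x)=0$ and shows that, for fixed $n$, they
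are biholomorphic and have isomorphic cylinders. We distinguish these
threefolds by the divergence of a vector field, which recovers the
logarithmic derivative of $p$ through a single linear computation.
\end{abstract}
\maketitle

\section*{Introduction}

The generalized Cancellation Problem is to decide when a complex algebraic
variety $X$ is determined by its cylinder $X\times\Aff^{1}$. Danielewski
\cite{Dan} found smooth affine surfaces for which this fails, and Finston
and Maubach \cite{FM} found smooth factorial threefolds. For the affine
space itself, counter-examples have recently appeared in dimension four
and higher \cite{OA,ADWW}, while dimension three remains open. In that
dimension, Dubouloz, Moser-Jauslin and Poloni \cite{DMP11} showed that
cancellation fails among smooth contractible varieties. Their examples are
the hypersurfaces
\[
X_{a}=\{x^{4}y+z^{2}+t^{3}+x+x^{2}+ax^{3}=0\}\subset\Aff^{4},\qquad a\in\CC .
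\]

\begin{thm*}[\cite{DMP11}]
Each $X_{a}$ is contractible and is not isomorphic to $\Aff^{3}$. If
$a\neq b$, then $X_{a}$ and $X_{b}$ are not isomorphic, although they are
biholomorphic and $X_{a}\times\Aff^{1}\simeq X_{b}\times\Aff^{1}$.
\end{thm*}

The difficulty lies in telling the $X_{a}$ apart, which is done in
\cite{DMP11} in two stages. The Makar-Limanov and Derksen invariants first
reduce the question to one about automorphisms of $\CC[x,z,t]$; for their
computation, the reader is referred to the methods of \cite{KML}. Such an
automorphism is then normalized modulo $x$ and corrected one power of $x$
at a time. Each correction is the exponential of a Jacobian derivation over
$\CC[x]/(x^{n})$, lifted to $\CC[x]$ by a theorem of van den Essen, Maubach
and V\'en\'ereau \cite{EMV}. The same method covers a larger class of
equations in \cite{DMP14}, and the later classifications in \cite{DF,DG}
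rest on these two articles.

Here we use a linear invariant instead. There are vector fields on $X_{a}$
which lift $x\partial_{x}$ and whose divergence in the variables $z,t$ is a
polynomial in $x$, and we show that this polynomial is always congruent to
\[
\tfrac{5}{6}\left(1+x+(2a-1)x^{2}\right)\quad\textrm{mod }x^{3}.
\]
To conclude, it is enough to know that isomorphisms preserve $x$ up to a
scalar, and we prove this in full. The Derksen invariant, the normalization,
the successive corrections and the lifting theorem are no longer needed.
The only results that we quote in the proofs are the local slice theorem
for locally nilpotent derivations and textbook algebraic topology.

To our knowledge, this use of the divergence is new. The other steps are
condensed forms of known arguments. Lemma \ref{lem:top} is the classical
computation of the topology of an affine modification, see \cite{KZ}. Lemma
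\ref{lem:x} follows the filtration method of Makar-Limanov \cite{ML} and
Derksen \cite{De}, see also \cite{Za,Cr,KML}; as in Hed\'en's version
\cite{He}, the point is to bound the degree of a derivation. The
biholomorphisms and the isomorphisms of cylinders come from the rescaling
of $z$ and $t$ used in \cite{DMP11}.

The first section proves the main theorem of \cite{DMP11} in its general
form, for the equations $x^{n}y+z^{2}+t^{3}+xp(x)=0$, and deduces the
statement above. The second one, on which no proof depends, explains the
invariant in terms of periods.

\section{Main results}

Fix an integer $n\geq2$. For $p\in\CC[x]$ with $p(0)\neq0$, let
$V_{n,p}\subset\Aff^{4}$ be the smooth irreducible threefold with equation
\[
x^{n}y+f=0,\qquad\textrm{where }f=z^{2}+t^{3}+xp(x).
\]
We view its coordinate ring $A$ as the subalgebra of
$L=\CC[x^{\pm1},z,t]=A[x^{-1}]$ generated by $x,z,t$ and $y=-x^{-n}f$. The
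open set $U=\{x\neq0\}$ is $\CC^{*}\times\CC^{2}$, with coordinates
$x,z,t$. Its complement is the singular surface $F=\{x=z^{2}+t^{3}=0\}$.
When two polynomials $p_{1},p_{2}$ are considered, we write $f_{i}$ and
$A_{i}$ accordingly.

\begin{lem}\label{lem:top}
The manifold $V=V_{n,p}$ is contractible.
\end{lem}

\begin{proof}
Since $F$ is a complex hypersurface, $\pi_{1}(U)=\ZZ$ surjects onto
$\pi_{1}(V)$. A generator bounds the small disc
$x\mapsto(x,0,\sqrt{1-xp(x)},-1)$ in $V$, so $V$ is simply connected. By
Poincar\'e duality on $U$ and $V$, the exact sequence of cohomology with
compact supports reads
\[
H_{j}(U)\to H_{j}(V)\to H_{c}^{6-j}(F)\to H_{j-1}(U)\to H_{j-1}(V).
\]
Here $U$ has the homotopy type of a circle, and
$(y,s)\mapsto(0,y,s^{3},-s^{2})$ is a homeomorphism $\CC^{2}\to F$. Thus
$H_{j}(V)=0$ for $j\geq3$, and $H_{2}(V)$ is the kernel of a surjection
$\ZZ\to\ZZ$, hence is zero. The theorems of Hurewicz and Whitehead finish
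the proof.
\end{proof}

\begin{para}\label{par:lnd}
Let $D$ be a nonzero locally nilpotent derivation of a $\CC$-domain $B$, and
let $K$ be the fraction field of $\Ker D$. The local slice theorem
\cite[Chapter 1]{Fr} states that the localization of $B$ at
$\Ker D\setminus\{0\}$ is a polynomial ring $K[s]$, on which $D$ acts as
$d/ds$. In particular, $B$ has transcendence degree one over $\Ker D$.
Comparing degrees in $s$ gives the following rules for $u,v\in B$.
\begin{enumerate}
\item[(a)] If $uv\in\Ker D\setminus\{0\}$, then $u,v\in\Ker D$.
\item[(b)] If $Du\in uB$, then $Du=0$.
\item[(c)] If $\alpha u^{k}+\beta v^{l}=\gamma$ with $k,l\geq2$ and
$\alpha,\beta,\gamma\in\Ker D\setminus\{0\}$, then $u,v\in\Ker D$.
\end{enumerate}
Indeed, if (c) failed, then $u$ and $v$ would be coprime nonconstant elements
of $K[s]$. Differentiating the relation would give $u\mid Dv$ and
$v\mid Du$, whence $\deg u<\deg v<\deg u$.
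\end{para}

\begin{lem}\label{lem:x}
Every locally nilpotent derivation of $A$ annihilates $x$. Consequently
$V_{n,p}\not\simeq\Aff^{3}$, and every isomorphism $\varphi:A_{1}\to A_{2}$
satisfies $\varphi(x)=\lambda x$ for some $\lambda\in\CC^{*}$.
\end{lem}

\begin{proof}
Grade $L$ by the lexicographically ordered group $\ZZ^{2}$, with
\[
\deg x=(-1,0),\qquad\deg z=(0,3),\qquad\deg t=(0,2),
\]
and write $\bar{b}$ for the top homogeneous component of $b\neq0$. Thus
\begin{equation}\label{eq:gr}
x^{n}\bar{y}+z^{2}+t^{3}=0.
\end{equation}
Using $x^{n}y=-f$, we can write any nonzero $b\in A$ as a sum of terms
$x^{i}y^{j}P_{ij}(z,t)$ with $j=0$ or $i<n$. The corresponding integers
$nj-i$ are pairwise distinct, so
\begin{equation}\label{eq:form}
\bar{b}=x^{i}\bar{y}^{j}P(z,t)\quad\textrm{with }i,j\geq0\textrm{ and }P
\textrm{ homogeneous for our grading.}
\end{equation}
The elements $\bar{b}$ therefore span the graded algebra
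$B=\CC[x,\bar{y},z,t]$, and they are exactly its nonzero homogeneous
elements.

Suppose that $D$ is a locally nilpotent derivation of $A$ with $Dx\neq0$. Its
extension to $L$ is a finite sum of homogeneous derivations; let
$\delta\neq0$ be the one of highest degree. For $b\in A\setminus\{0\}$, the
element $\delta^{k}\bar{b}$ is either zero or the top component of $D^{k}b$.
So $\delta$ restricts to a locally nilpotent derivation of $B$. By (b) we
have $Dx\notin x\CC[x,z,t]$, which forces the first coordinate of
$\deg\delta$ to be positive. By \eqref{eq:form}, a homogeneous element of $B$
whose degree has positive first coordinate is divisible by $\bar{y}$. Hence
$\delta\bar{y}\in\bar{y}B$, and $\delta\bar{y}=0$ by (b).

The kernel of $\delta$ in $B$ is graded and has transcendence degree two, so
it contains an element \eqref{eq:form} outside $\CC[\bar{y}]$. Up to a
scalar, $P$ is a product of factors $z$, $t$ and $z^{2}+\mu t^{3}$ with
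$\mu\in\CC$. By (a), the kernel thus contains one of $x^{n}\bar{y}$, $z^{2}$,
$t^{3}$, $z^{2}+\mu t^{3}$, which in every case is a nonzero vector $\gamma$
of the plane $\CC z^{2}+\CC t^{3}$. Among the three pairwise independent
vectors $x^{n}\bar{y},z^{2},t^{3}$ of this plane, choose two which are not
proportional to $\gamma$. Then $\gamma$ is a linear combination of them with
nonzero coefficients. By (c), $\delta$ annihilates two of $x,z,t$, hence all
three by \eqref{eq:gr}. This contradicts $\delta\neq0$ and proves the first
assertion.

The derivations $x^{n}\partial_{z}$ and $x^{n}\partial_{t}$ of $L$ are locally
nilpotent and preserve $A$. Their common kernel in $A$ is
$A\cap\CC[x^{\pm1}]$, which equals $\CC[x]$ because $x$ is not a unit of $A$.
So the common kernel of all locally nilpotent derivations is $\CC[x]$ for
$A$, whereas it is $\CC$ for a polynomial ring. It follows that
$V_{n,p}\not\simeq\Aff^{3}$ and that $\varphi(x)=\lambda x+\nu$ with
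$\lambda\in\CC^{*}$, $\nu\in\CC$. Finally $\nu=0$, since $F$ is the only
singular fiber of $x$.
\end{proof}

\begin{para}\label{par:adm}
A derivation $\xi$ of $L$ with $\xi(x)=x$ has a \emph{divergence}
\[
\Div\xi=\partial_{z}(\xi(z))+\partial_{t}(\xi(t)).
\]
Equivalently, the Lie derivative of the form
$\omega=x^{-1}dx\wedge dz\wedge dt$ along $\xi$ is
$\mathcal{L}_{\xi}\omega=(\Div\xi)\,\omega$. We call $\xi$ \emph{admissible}
for $A$ if
\[
\xi(x)=x,\qquad\xi(A)\subset A\qquad\textrm{and}\qquad\Div\xi\in\CC[x].
\]
The divergences of admissible derivations, computed in Lemma \ref{lem:div}
below, yield the classification of \cite{DMP11}.
\end{para}

\begin{thm}\label{thm:main}
Let $n\geq2$ and let $p_{1},p_{2}\in\CC[x]$ have nonzero constant terms.
\begin{enumerate}
\item $V_{n,p_{1}}\simeq V_{n,p_{2}}$ if and only if
$p_{2}(x)\equiv\varepsilon p_{1}(\lambda x)$ mod $x^{n-1}$ for some
$\lambda,\varepsilon\in\CC^{*}$.
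\item $V_{n,p_{1}}\times\Aff^{1}\simeq V_{n,p_{2}}\times\Aff^{1}$.
\item $V_{n,p_{1}}$ and $V_{n,p_{2}}$ are biholomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\varphi:A_{1}\to A_{2}$ be an isomorphism. By Lemma \ref{lem:x},
$\varphi(x)=\lambda x$, so $\varphi$ extends to an automorphism of $L$. It
multiplies the generator $\omega$ of $\Omega_{L}^{3}$ by a unit of $L$, that
is, $\varphi(\omega)=\kappa x^{m}\omega$ with $\kappa\in\CC^{*}$ and
$m\in\ZZ$. Lemma \ref{lem:div} provides a derivation $\xi_{1}$ admissible for
$A_{1}$. Then $\xi_{2}=\varphi\xi_{1}\varphi^{-1}$ preserves $A_{2}$ and
satisfies $\xi_{2}(x)=x$. Applying $\varphi$ to
$\mathcal{L}_{\xi_{1}}\omega=(\Div\xi_{1})\,\omega$, we get
\begin{equation}\label{eq:change}
m+\Div\xi_{2}=(\Div\xi_{1})(\lambda x).
\end{equation}
So $\xi_{2}$ is admissible for $A_{2}$. With $q(x)=p_{1}(\lambda x)$, Lemma
\ref{lem:div} turns \eqref{eq:change} into
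\[
\tfrac{6}{5}m+xp_{2}'/p_{2}\equiv xq'/q\quad\textrm{mod }x^{n-1}
\]
in $\CC[[x]]$. Setting $x=0$ gives $m=0$. Hence $x(p_{2}/q)'\equiv0$, which
means that $p_{2}/q$ is congruent to a nonzero constant $\varepsilon$ modulo
$x^{n-1}$. This shows that the condition in (1) is necessary.

All the required isomorphisms come from one observation. Let $\psi$ be a
polynomial (resp.\ holomorphic) automorphism of $\CC^{3}$, with coordinates
$x,z,t$, such that
\[
x\circ\psi=\lambda x\qquad\textrm{and}\qquad f_{1}\circ\psi=Gf_{2}+x^{n}H,
\]
where $G\in\CC[x]$, $G(0)\neq0$ and $H$ is polynomial (resp.\ entire). Then
$y\mapsto\lambda^{-n}(Gy-H)$ lifts $\psi$ to a map
$V_{n,p_{2}}\to V_{n,p_{1}}$. Since $G$ is invertible modulo $x^{n}$,
$\psi^{-1}$ lifts in the same way in the opposite direction. The two lifts
are mutually inverse on the dense subsets $\{x\neq0\}$, hence everywhere.
With an additional coordinate $w$, the same observation applies to the
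cylinders.

If $p_{2}(x)\equiv\varepsilon p_{1}(\lambda x)$ mod $x^{n-1}$, take
$\psi=(\lambda x,\mu^{3}z,\mu^{2}t)$ with $\mu^{6}=\lambda/\varepsilon$. Then
$f_{1}\circ\psi\equiv\mu^{6}f_{2}$ mod $x^{n}$, which completes (1).

For (2) and (3) we may assume that $p_{2}=1$. It suffices to find $\psi$
which fixes $x$ and, modulo $x^{n}$, multiplies $z$ by $u^{3}$ and $t$ by
$u^{2}$, where $u(x)^{6}\equiv p_{1}$ mod $x^{n}$. Indeed, we then have
$f_{1}\circ\psi\equiv p_{1}f_{2}$ mod $x^{n}$. For (3), let $u$ be the
exponential of the truncation modulo $x^{n}$ of $\frac{1}{6}\log p_{1}$, and
take $\psi=(x,u^{3}z,u^{2}t)$. For (2), let $u$ be the truncation modulo
$x^{n}$ of $p_{1}^{1/6}$. As $u(0)\neq0$, B\'ezout's identity provides matrices
\[
\begin{pmatrix}u^{3}&x^{n}\\ \ast&\ast\end{pmatrix},\quad
\begin{pmatrix}u^{2}&x^{n}\\ \ast&\ast\end{pmatrix}\quad
\textrm{in }\mathrm{SL}_{2}(\CC[x]).
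\]
We obtain $\psi$ by applying the first one to the coordinates $(z,w)$ and
then the second one to the coordinates $(t,w)$.
\end{proof}

\begin{lem}\label{lem:div}
The divergences of the derivations admissible for $A$ are exactly the
polynomials congruent to $\frac{5}{6}(1+xp'/p)$ modulo $x^{n-1}$.
\end{lem}

\begin{proof}
Let $g\in\CC[x]$ and put $e=x(p+xp'-6gp)$. We must show that $5g$ is the
divergence of an admissible derivation if and only if $e\in x^{n}\CC[x]$.
Closed polynomial $1$-forms in $z,t$ over $\CC[x^{\pm1}]$ are exact, so the
derivations of $L$ with $\xi(x)=x$ and $\Div\xi=5g$ are
\[
\xi=x\partial_{x}+(3gz+\partial_{t}h)\,\partial_{z}
+(2gt-\partial_{z}h)\,\partial_{t},\qquad h\in L.
\]
They satisfy $\xi(f)=6gf+e+\Delta h$, where
$\Delta=2z\partial_{t}-3t^{2}\partial_{z}$. Substituting $f=-x^{n}y$, we find
\begin{equation}\label{eq:key}
e+\Delta h=-x^{n}\left(\xi(y)+(n-6g)y\right).
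\end{equation}
If $e\in x^{n}\CC[x]$, take $h=0$. Then $\xi$ sends $x,y,z,t$ into $A$, so it
is admissible.

Conversely, if $\xi$ is admissible, then $e+\Delta h\in x^{n}A$ by
\eqref{eq:key}. We read this relation in
\[
L/(f)=\CC[x^{\pm1},t]\oplus z\,\CC[x^{\pm1},t].
\]
There $y=0$, so the image of $A$ is $\CC[x,t]\oplus z\,\CC[x,t]$. Let $P+zQ$ be
the class of $h$, with $P,Q\in\CC[x^{\pm1},t]$. Since $\Delta f=0$, the class
of $\Delta h$ is $2z\partial_{t}P-2(t^{3}+xp)\partial_{t}Q-3t^{2}Q$. Therefore
\[
e-2(t^{3}+xp)\partial_{t}Q-3t^{2}Q\in x^{n}\CC[x,t].
\]
Write $Q=\sum_{k\geq0}q_{k}t^{k}$ with $q_{k}\in\CC[x^{\pm1}]$. The
coefficients of $t^{0}$ and of $t^{k+2}$ give
\[
e-2xpq_{1}\in x^{n}\CC[x]\qquad\textrm{and}\qquad
(2k+3)q_{k}+2(k+3)xpq_{k+3}\in x^{n}\CC[x].
\]
By the second relation, there is no largest $k$ with
$q_{k}\notin x^{n}\CC[x]$. So every $q_{k}$ lies in $x^{n}\CC[x]$, and by the
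first relation so does $e$.
\end{proof}

\begin{rem}
The divergence also detects $n$. The proofs of Lemma \ref{lem:x} and of
\eqref{eq:change} do not require the two threefolds to have the same
exponent. So an isomorphism $V_{n_{1},p_{1}}\simeq V_{n_{2},p_{2}}$ gives a
bijection $d(x)\mapsto d(\lambda x)-m$ from a congruence class modulo
$x^{n_{1}-1}$ onto one modulo $x^{n_{2}-1}$, and $n_{1}=n_{2}$.
\end{rem}

The case $n=4$ now gives the theorem stated in the introduction.

\begin{cor}
The smooth threefolds $X_{a}$, $a\in\CC$, are contractible, are biholomorphic
to one another and have isomorphic cylinders. None of them is isomorphic
to $\Aff^{3}$, and $X_{a}\simeq X_{b}$ only if $a=b$.
\end{cor}

\begin{proof}
We have $X_{a}=V_{4,1+x+ax^{2}}$, so Lemmas \ref{lem:top} and \ref{lem:x} and
Theorem \ref{thm:main} apply. A congruence
$1+x+bx^{2}\equiv\varepsilon(1+\lambda x+a\lambda^{2}x^{2})$ mod $x^{3}$ forces
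$\varepsilon=\lambda=1$ and $a=b$.
\end{proof}

\section{A geometric interpretation of the divergence}

We close with an informal explanation of the formula in Lemma \ref{lem:div},
and of why it obstructs neither biholomorphisms nor isomorphisms of
cylinders.

\begin{para}
For small $x\neq0$, the surface $\{y=0\}$ meets the fiber of $V_{n,p}$ over $x$
along the plane curve $C_{x}=\{z^{2}+t^{3}=-xp(x)\}$. By Stokes' formula, a
period $\pi(x)$ of $z\,dt$ on $C_{x}$ is the area, for $dz\wedge dt$, of a
$2$-chain with boundary on $C_{x}$. Rescaling $z$ and $t$ shows that $\pi(x)$
is a constant multiple of $(xp(x))^{5/6}$, whence
\[
x\pi'=\tfrac{5}{6}\left(1+xp'/p\right)\pi .
\]
This is the classical Gauss--Manin equation of the cusp \cite{Br}. A lift of
$x\partial_{x}$ tangent to $\{y=0\}$ carries such chains to one another. If its
divergence depends only on $x$, this divergence must be the rate of growth
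$x\pi'/\pi$ of their areas. Lemma \ref{lem:div} is the algebraic counterpart
of this fact when the tangency condition $\xi(f)\in(f)$ is weakened to
$\xi(f)\in x^{n}A$.
\end{para}

\begin{para}
Formula \eqref{eq:change} depends on the fact that the units of $L$ are
monomials in $x$. The biholomorphism of Theorem \ref{thm:main} multiplies
$\omega$ by the holomorphic unit $u^{5}$, and so shifts divergences by
$5xu'/u\equiv\frac{5}{6}xp_{1}'/p_{1}$, which is just the difference between
the two invariants. On the cylinder, adding $g(x)w\partial_{w}$ to a vector
field changes its divergence by an arbitrary polynomial $g$, and the
invariant disappears altogether.
\end{para}

\begin{thebibliography}{99}

\bibitem{ADWW} A. Asok, A. Dubouloz, M. Wendt and T. Wittich,
\emph{On biregular cancellation: reconsidering the theorem economy},
arXiv:2612.13509.

\bibitem{Br} E. Brieskorn, \emph{Die Monodromie der isolierten
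Singularit\"aten von Hyperfl\"achen}, Manuscripta Math. 2 (1970), 103--161.

\bibitem{Cr} A. Crachiola, \emph{Return of $x+x^{2}y+z^{2}+t^{3}=0$},
arXiv:math/0406414.

\bibitem{Dan} W. Danielewski, \emph{On the cancellation problem and
automorphism groups of affine algebraic varieties}, preprint, Warsaw, 1989.

\bibitem{De} H. Derksen, \emph{Constructive invariant theory and the
linearisation problem}, Ph.D. thesis, Universit\"at Basel, 1997.

\bibitem{DF} A. Dubouloz and J. Fasel, \emph{Families of
$\Aff^{1}$-contractible affine threefolds}, Algebr. Geom. 5 (2018), 1--14.

\bibitem{DG} A. Dubouloz and P. Ghosh, \emph{Algebraic families of higher
dimensional $\Aff^{1}$-contractible affine varieties non-isomorphic to affine
spaces}, arXiv:2501.09613.

\bibitem{DMP11} A. Dubouloz, L. Moser-Jauslin and P.-M. Poloni,
\emph{Noncancellation for contractible affine threefolds}, Proc. Amer. Math.
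Soc. 139 (2011), 4273--4284, arXiv:1004.4723.

\bibitem{DMP14} A. Dubouloz, L. Moser-Jauslin and P.-M. Poloni,
\emph{Automorphism groups of certain rational hypersurfaces in complex
four-space}, in: Automorphisms in birational and affine geometry, Springer
Proc. Math. Stat. 79, 2014, 301--312.

\bibitem{EMV} A. van den Essen, S. Maubach and S. V\'en\'ereau, \emph{The
special automorphism group of $R[t]/(t^{m})[x_{1},\ldots,x_{n}]$ and
coordinates}, J. Pure Appl. Algebra 210 (2007), 141--146.

\bibitem{FM} D. Finston and S. Maubach, \emph{The automorphism group of
certain factorial threefolds and a cancellation problem}, Israel J. Math.
163 (2008), 369--381.

\bibitem{Fr} G. Freudenburg, \emph{Algebraic theory of locally nilpotent
derivations}, 2nd ed., Encyclopaedia Math. Sci. 136, Springer, 2017.

\bibitem{He} I. Hed\'en, \emph{Russell's hypersurface from a geometric point
of view}, arXiv:1405.4561.

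\bibitem{KML} S. Kaliman and L. Makar-Limanov, \emph{AK-invariant of affine
domains}, in: Affine algebraic geometry, Osaka Univ. Press, 2007, 231--255.

\bibitem{KZ} S. Kaliman and M. Zaidenberg, \emph{Affine modifications and
affine hypersurfaces with a very transitive automorphism group}, Transform.
Groups 4 (1999), 53--95.

\bibitem{ML} L. Makar-Limanov, \emph{On the hypersurface
$x+x^{2}y+z^{2}+t^{3}=0$ in $\CC^{4}$ or a $\CC^{3}$-like threefold which is
not $\CC^{3}$}, Israel J. Math. 96 (1996), 419--429.

\bibitem{OA} OpenAI, \emph{An explicit failure of complex affine-space
cancellation}, preprint, 2026, github.com/openai/math.

\bibitem{Za} M. Zaidenberg, \emph{Lectures on exotic algebraic structures on
affine spaces}, arXiv:math/9801075.

\end{thebibliography}

\end{document}
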